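\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[defi]{Notation}
\newtheorem{ex}[defi]{Example}
\newtheorem{rk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}

\title[The minimal resolution conjecture on surfaces]{The minimal resolution conjecture for points on an arbitrary surface in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Musta\c{t}\u{a}'s Minimal Resolution Conjecture is true on every integral surface $X\subset\PP^3$ of degree at least two. There is no restriction on the number of general points, on the singularities of $X$ or on the characteristic. The proof bounds from below the number of sections of quotients of the tangent and cotangent bundles. This leaves a single way in which the conjecture could fail, and we exclude it by specializing the points to a curve.
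\end{abstract}
\maketitle

\section{Introduction}

Lorenzini \cite{Lor} conjectured that the minimal free resolution of general points in $\PP^n$ has no \emph{ghost} terms, that is, no summand common to two consecutive free modules. This is true in $\PP^3$ \cite{BG} and for sufficiently many points in any $\PP^n$ \cite{HS}, but there are counterexamples for all $n\geq 6$, $n\neq 9$ \cite{EPSW}. Musta\c{t}\u{a} \cite{Mus} extended the conjecture to general points on a projective variety $X$ (the statement is recalled in section 2). In this form it holds on canonical curves and fails on linearly normal curves of large degree and genus at least four \cite{FMP}. For general curves see \cite{FL}.

On surfaces in $\PP^3$, progress has been made one degree at a time. The smooth quadric was treated by Giuffrida, Maggioni and Ragusa \cite{GMR}. Casanellas \cite{Cas} brought Gorenstein liaison into the problem and proved the conjecture for four infinite families of cardinalities on a smooth cubic. Migliore and Patnott \cite{MP}, who also allow isolated double points, and Mir\'o-Roig and Pons-Llopis \cite{MRP} extended her theorem to all cardinalities. The strongest result we know of is that of Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}, who proved the conjecture on a \emph{general quartic} in characteristic zero. They also describe the obstacles that liaison meets in higher degree. To our knowledge, the conjecture was not known on any surface of degree at least five in $\PP^3$.

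Our aim is to settle the question for surfaces in $\PP^3$. We prove that the Minimal Resolution Conjecture holds on \emph{every} integral surface of \emph{every} degree $d\geq 2$, in any characteristic. More precisely, we write down the minimal free resolution of $z$ general points on such a surface and find that it has no ghost terms unless $z=2$ (see Theorem \ref{MRC}). In particular these points are level whenever their Hilbert function allows it. This answers Question 7.5 of \cite{GHMS}, as quoted in \cite{Cas}, for nondegenerate surfaces in $\PP^3$.

We do not use liaison, nor any of the known cases. As in \cite{HS} and \cite{FMP}, we translate the conjecture into a maximal rank statement for twists of $\Omega_{\PP^3}$ and $T_{\PP^3}$, which have rank three. We then borrow two ideas. The first is the stationarity argument of \AA dlandsvik \cite{Ad}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti \cite{BC}. In \cite{BC} it is combined with the irreducibility of a group representation. There is no group acting here, and we use a numerical stability condition on spaces of sections instead. It follows that, if maximal rank fails, then successive general points impose $3,\dots,3,2,1$ conditions. The second idea is the differential Horace method (see \cite{AH} and \cite{HS}), with which we exclude this sequence. We apply it to a single curve on $X$, of degree so large that the residual problem is one of linear algebra in $k^4$.

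Section 2 contains the statement of the conjecture, its translation, and the forms of these two arguments that we need. The main theorem is stated and proved in section 3.

\section{Preliminaries}

We work over an algebraically closed field $k$ of any characteristic, and $R=k[x_0,\dots,x_3]$. A subscheme $S\subset\PP^3$ has saturated ideal $I_S$, coordinate ring $R_S=R/I_S$ and Hilbert polynomial $P_S$. The word \emph{general} refers to a dense open subset of the parameter space. We use Bertini's theorem in the following form: a general hypersurface section, of any given degree, of an integral projective variety $S$ is reduced, and it is integral if $\dim S\geq 2$ (see \cite[Th\'eor\`eme 6.3]{Jou}).

\begin{defi}
The \emph{Betti numbers} of $Z\subset\PP^3$ are $b_{i,j}(Z)=\dim_k\operatorname{Tor}_i^R(R_Z,k)_{i+j}$. Thus the $i$-th module in the minimal free resolution of $R_Z$ is $\bigoplus_j R(-i-j)^{b_{i,j}(Z)}$.
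\end{defi}

\noindent\textbf{Minimal Resolution Conjecture} (\cite{Mus}, \cite{FMP}). Let $X$ be an integral projective variety of positive dimension, and let $Z$ be a set of $z$ general points on $X$. If $P_X(r-1)\leq z<P_X(r)$ with $r\geq\operatorname{reg}(I_X)+1$, then
$$b_{i+1,r-1}(Z)\,b_{i,r}(Z)=0\quad\text{for all } i.$$

In $\PP^3$ only $i=1,2$ are in question. These two cases are governed by the rank three bundles
$$E_1=\Omega_{\PP^3}(2),\qquad E_2=\Omega^2_{\PP^3}(3)\cong T_{\PP^3}(-1).$$
We use the same letter for a point of $\PP^3$ and for a vector of $k^4$ representing it. The fibre of $E_1$ at $p$ consists of the linear forms vanishing at $p$. The sections of $E_1$ are the alternating forms $\varphi$ on $k^4$, the value at $p$ being $\varphi(p,\cdot)$. The fibre of $E_2$ at $p$ is $k^4/\langle p\rangle$, and $H^0(E_2)=k^4$. We have $H^1(E_2(j))=0$ for all $j$, and $H^1(E_1(j))=0$ for $j\neq-2$. For $S\subset\PP^3$ we put
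$$V^i_t(S)=\operatorname{im}\bigl(H^0(\PP^3,E_i(t))\lra H^0(S,E_i(t)|_S)\bigr).$$

The next lemma is the usual Koszul description of the Betti numbers (cf. \cite[Proposition 1.6]{FMP}).

\begin{lema}\label{koszul}
Let $X\subset\PP^3$ be an integral surface with Hilbert function $h$, and let $Z$ be a set of $z$ general points on $X$, where $h(r-1)\leq z<h(r)$ and $r\geq1$. Then $b_{i,j}(Z)=b_{i,j}(X)$ for $j\leq r-2$, $b_{i,j}(Z)=0$ for $j\geq r+1$, and $b_{3,r}(Z)=z-h(r-1)$. For $i=1,2$, the kernel and the cokernel of the evaluation map
$$V^i_{r-1}(X)\lra\bigoplus_{p\in Z}E_i(r-1)_p$$
have dimensions $b_{i+1,r-1}(Z)$ and $b_{i,r}(Z)$ respectively.
\end{lema}

\begin{proof}
Since $Z$ is general, $(R_Z)_j=(R_X)_j$ for $j\leq r-1$ and $(R_Z)_j=H^0(\OO_Z(j))$ for $j\geq r$. We compute Tor with the Koszul complex, which is exact at each point of $\PP^3$. This gives the first two assertions. The numbers $b_{i+1,r-1}(Z)$ and $b_{i,r}(Z)$ are the dimensions of the two middle homology groups of
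\begin{multline*}
\textstyle\bigwedge^{i+2}R_1\otimes(R_X)_{r-2}\ra\bigwedge^{i+1}R_1\otimes(R_X)_{r-1}\\
\textstyle\ra\bigwedge^{i}R_1\otimes H^0(\OO_Z(r))\ra\bigwedge^{i-1}R_1\otimes H^0(\OO_Z(r+1)).
\end{multline*}
The kernel of the last map is the sum of the fibres of $\Omega^i_{\PP^3}(i+r)$ at the points of $Z$. For $i=3$ it has dimension $z$ and the middle map is injective, which gives $b_{3,r}(Z)$. For $i=1,2$, the module $N_i=\bigoplus_tH^0(E_i(t))$ is the cokernel of $\bigwedge^{i+2}R_1\otimes R(-1)\ra\bigwedge^{i+1}R_1\otimes R$. So the cokernel of the first map is $(N_i/fN_i)_{r-1}=V^i_{r-1}(X)$, where $f$ is the equation of $X$.
\end{proof}

Let now $E$ be a vector bundle of rank $e$ on an integral variety $S$ with function field $K$. Let $V\subset H^0(S,E)$ be a finite-dimensional subspace, which we also regard as lying in the generic fibre $E_K$. We write $V(p)\subset E_p$ for the space of values at $p$, and $V_Z$ for the space of sections in $V$ vanishing at all points of a tuple $Z$. The \emph{rank} of $V$ is the dimension of its $K$-span, or equivalently $\dim V(p)$ for general $p$.

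\begin{defi}
Let $v_j=\dim V_Z$ for general $Z\in S^j$. Then $c_j=v_j-v_{j+1}$ is the rank of $V_Z$ for general $Z\in S^j$, so $c_0\geq c_1\geq\cdots$. The nonzero $c_j$ form the \emph{rank sequence} of $V$, and their sum is $\dim V$. We say that $V$ \emph{interpolates} if, for every $z$, evaluation at $z$ general points is injective or surjective. This happens if and only if all terms of the rank sequence, except possibly the last one, are equal to $e$.
\end{defi}

The exchange of points in the next proof is the stationarity argument of \cite{Ad}, \cite{Nen} and \cite[section 3]{BC}.

\begin{lema}\label{station}
Assume that for every quotient $Q$ of $E_K$ of dimension $\rho$, with $0<\rho<e$, the $k$-dimension $q$ of the image of $V$ in $Q$ satisfies
\begin{equation}\label{stab}
eq-\rho\dim V>-2\rho(e-\rho).
\end{equation}
Then no number smaller than $e$ occurs twice in the rank sequence of $V$. In particular, if $e=2$ then $V$ interpolates, and if $e=3$ then $V$ interpolates or has rank sequence $(3,\dots,3,2,1)$.
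\end{lema}

\begin{proof}
Suppose that $c_j=c_{j+1}=c$ with $0<c<e$. Let $G(Z)\subset E_K$ be the $K$-span of $V_Z$. If $Z$ is a general $(j+1)$-tuple and $Z'$ is obtained by omitting one of its points, then $G(Z)\subset G(Z')$. Both spaces have dimension $c$, so they are equal. Given a general pair of $j$-tuples, we can pass from one to the other by exchanging one point at a time. Hence $G(Z)$ is one fixed subspace $G$ for general $Z\in S^j$.

Put $W=V\cap G$, $Q=E_K/G$ and $\rho=e-c$. For general $Z\in S^j$ we have $W_Z=V_Z$. This space and $W$ both have rank $c$, so each of the $j$ points imposes exactly $c$ conditions on $W$. Therefore
$$\dim W=jc+v_j\geq(j+2)c.$$
As $\dim V\leq je+v_j$, we get $q=\dim V-\dim W\leq j\rho$. Thus
$$eq-\rho\dim V=cq-\rho\dim W\leq-2\rho c,$$
which contradicts (\ref{stab}).
\end{proof}

For $e=3$, condition (\ref{stab}) reads $3q-\rho\dim V\geq-3$ for $\rho=1,2$. We shall verify it by means of hyperplane sections, in the manner of Castelnuovo's bound on the genus.

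\begin{lema}\label{hyper}
Let $E$ be $\Omega_{\PP^n}(2)$ or $T_{\PP^n}(-1)$. For a hyperplane $H$, let $E^H\subset E|_H$ be the twisted conormal bundle $\OO_H(1)$ in the first case and $T_H(-1)$ in the second. Let $S\subset\PP^n$ be an integral curve or surface, and let $Q$ be a quotient bundle of $E$ on a dense open set $S^\circ\subset S$. Then for general $H$ there is a dense open subset $\Sigma^\circ$ of $S\cap H$, contained in $S^\circ$, at every point of which $E^H\ra Q$ has maximal rank. Moreover, if $q_j$ and $q'_j$ are the ranks of the maps from $H^0(\PP^n,E(j))$ to $H^0(S^\circ,Q(j))$ and to $H^0(\Sigma^\circ,Q(j))$, then
$$q_t\geq q'_0+\dots+q'_t\quad\text{for all } t\geq0.$$
\end{lema}

\begin{proof}
The pairs $(p,H)$ with $p\in S^\circ\cap H$ form an irreducible variety of dimension $\dim S+n-1$. For fixed $p$, the fibre $E^H_p$ runs through all the lines, respectively all the hyperplanes, of $E_p$. So the pairs where the rank is not maximal form a proper closed subset, whose fibre over a general $H$ has dimension at most $\dim S-2$. This proves the first assertion. Multiplication by the equation of $H$ embeds the image of $H^0(E(j-1))$ in $H^0(S^\circ,Q(j-1))$ into the image of $H^0(E(j))$, and the products vanish on $\Sigma^\circ$. Hence $q_j-q_{j-1}\geq q_j'$.
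\end{proof}

It remains to set up the tool for excluding the sequence $(3,\dots,3,2,1)$.

\begin{defi}
A space $W$ of sections of a rank three bundle on an integral surface $X$ is \emph{defective} if $\dim W=3m$ for some $m$, and $W_Z\neq0$ for every $Z\in X^m$.
\end{defi}

By semicontinuity, a space with rank sequence $(3,\dots,3,2,1)$ is defective. If $W$ is defective and $j$ points $Z$ impose $3j$ conditions on it, then $W_Z$ is defective. Finally, the defective subspaces of given dimension of a fixed space of sections form a closed subset of the Grassmannian, because each $Z$ gives a closed condition.

Let $X\subset\PP^3$ be an integral surface, $E$ a rank three bundle on $X$, and $g$ a form of degree $t$ cutting out an integral curve $C$ on $X$. For $W\subset H^0(X,E(t))$ we put
$$W'=\{\varphi\in H^0(X,E): g\varphi\in W\},\qquad W''=W|_C\subset H^0(C,E(t)|_C),$$
so that $0\ra W'\stackrel{g}{\ra}W\ra W''\ra0$ is exact. We identify subspaces of $E_p$ and of $E(t)_p$. The following is a form of the differential Horace method (cf. \cite{AH}, \cite{HS}).

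\begin{lema}\label{horace}
Let $W$ be defective, let $p$ be a smooth point of $C$, and put $\Pi=W''(p)$. If $W'(p)=E_p$, then there is a defective subspace $\widetilde W\subset W$ of codimension three with
$$\widetilde W'=\{\varphi\in W':\varphi(p)\in\Pi\},\qquad \widetilde W''=(W'')_p.$$
\end{lema}

\begin{proof}
As $C$ is a Cartier divisor, $X$ is smooth at $p$. Take a smooth irreducible locally closed curve $D\subset X$ which meets $C$ only at $p$, transversally, and on which $E$ and $\OO(1)$ are trivial. Then $g$ becomes a local parameter of $D$ at $p$. Let $\rho=\dim\Pi$, and choose the trivialization so that $\Pi$ is spanned by the first $\rho$ basis vectors. For $w\in W$ write $w|_D=(w_1,w_2,w_3)$. The functions $w_a$ with $a>\rho$ vanish at $p$, so for every $\xi\in D$ we can define
$$\psi_\xi:W\ra k^3,\qquad w\mapsto(w_1,\dots,w_\rho,\,w_{\rho+1}/g,\dots,w_3/g)(\xi).$$
The first $\rho$ components of $\psi_p$ are independent, and for $\varphi\in W'$ we have
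$$\psi_p(g\varphi)=(0,\dots,0,\varphi_{\rho+1}(p),\dots,\varphi_3(p)).$$
Hence $\psi_p$ is surjective. For $\xi\neq p$ in a neighbourhood of $p$, the space $\ker\psi_\xi=W_\xi$ therefore has codimension three and is defective. Its limit $\widetilde W=\ker\psi_p$ is defective too. The formula for $\psi_p(g\varphi)$ shows that $\widetilde W'$ is as stated, of codimension $3-\rho$ in $W'$. So $\widetilde W''$ has codimension $\rho$ in $W''$. As it is contained in $(W'')_p$, the two are equal.
\end{proof}

\section{Minimal Resolution Conjecture on surfaces in $\PP^3$}

In this section $X\subset\PP^3$ is an integral surface of degree $d\geq2$, with equation $f$.

\begin{nota}
\begin{enumerate}
\item[(i)] $h(t)=\dim(R_X)_t$, $y(t)=h(t)-h(t-1)$ and $\delta(t)=y(t)-y(t-1)$. Thus $y$ is the Hilbert function of a plane curve of degree $d$, and $\delta(t)=\min\{t+1,d\}$ for $t\geq0$.
\item[(ii)] For an integer $a$, $a_+=\max\{a,0\}$ and $a_-=\max\{-a,0\}$.
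\item[(iii)] $H$ is a general plane, $Y=X\cap H$, and $F=T_H(-1)\cong\Omega_H(2)$.
\end{enumerate}
\end{nota}

The Koszul complex gives, for $t\geq0$,
\begin{equation}\label{dims}
\begin{aligned}
\dim V^1_t(X)&=6h(t)-4h(t-1)+h(t-2)=3h(t)+2y(t)+\delta(t),\\
\dim V^2_t(X)&=4h(t)-h(t-1)=3h(t)+y(t).
\end{aligned}
\end{equation}
In the same way, the image of $H^0(H,F(t))$ in $H^0(Y,F(t)|_Y)$ has dimension $3y(t)-y(t-1)=2y(t)+\delta(t)$. Recall also that $h^1(F(j))$ is $1$ for $j=-2$ and $0$ otherwise.

Our main result is the following.

\begin{teo}\label{MRC}
Let $X\subset\PP^3$ be an integral surface of degree $d\geq2$, and let $Z$ be a set of $z\geq1$ general points on $X$, with $z\neq2$. Write $z=h(r-1)+s$ with $r\geq1$ and $0\leq s<y(r)$, and put
$$\mu=y(r-1)-3s,\qquad \nu=2y(r-1)+\delta(r-1)-3s.$$
Let $\varepsilon=1$ if $r\geq d$, and $\varepsilon=0$ otherwise. Then the minimal free resolution of $I_Z$ is
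$$0\ra\begin{matrix}R(-r-2)^{\mu_+}\\ \oplus\\ R(-r-3)^{s}\end{matrix}
\ra\begin{matrix}R(-r-1)^{\nu_+}\\ \oplus\\ R(-r-2)^{\mu_-}\end{matrix}
\ra\begin{matrix}R(-d)^{\varepsilon}\oplus R(-r)^{y(r)-s}\\ \oplus\\ R(-r-1)^{\nu_-}\end{matrix}
\ra I_Z\ra0.$$
In particular, the Minimal Resolution Conjecture holds on $X$.
\end{teo}

\begin{ex}
For $d=3$, $r=a\geq 3$ and $s=a-1$, $2a-1$, $a$, $2a$ we recover the four resolutions of \cite[Theorem 3.2]{Cas}. For a new case, take $70$ general points on any integral quintic. Here $h(5)=55$, $r=6$, $s=15$, $\mu=-25$ and $\nu=0$, so the resolution is
$$0\ra R(-9)^{15}\ra R(-8)^{25}\ra R(-5)\oplus R(-6)^{10}\ra I_Z\ra0.$$
\end{ex}

\begin{rk}
a) Both exclusions are necessary. Two points are a complete intersection of type $(1,1,2)$ and have the ghost term $R(-2)$; this case lies outside the range of the conjecture. On a plane in $\PP^3$ the conjecture is false, since five general coplanar points have $b_{2,1}=1$ and $b_{1,2}=2$.

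b) By the theorem, $Z$ is level if and only if $s=0$ or $3s\geq y(r-1)$. In the remaining cases the Hilbert function alone forces $b_{3,r}=s>0$ and $b_{3,r-1}\geq\mu>0$.
\end{rk}

We divide the proof into four propositions. The first reduces the theorem to showing that the spaces $V^i_t(X)$ are not defective. The last two show this, and they rely on the second.

\begin{prop}[Ranks on the surface]\label{surface}
For $i=1,2$ and $t\geq0$, the space $V^i_t(X)$ interpolates or has rank sequence $(3,\dots,3,2,1)$.
\end{prop}

\begin{prop}[Ranks on a curve]\label{curve}
Let $t\geq2$ and let $C$ be the curve cut out on $X$ by a general form $g$ of degree $t$. For $i=1,2$, the space $V^i_t(C)$ interpolates or has rank sequence $(3,\dots,3,2,1)$.
\end{prop}

\begin{prop}[Tangent bundle]\label{tangent}
The space $V^2_t(X)$ is not defective for any $t\geq0$.
\end{prop}

\begin{prop}[Cotangent bundle]\label{cotangent}
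The space $V^1_t(X)$ is not defective for any $t\geq1$.
\end{prop}

We first deduce the theorem from these statements.

\begin{proof}[Proof of Theorem \ref{MRC}]
By Propositions \ref{surface}, \ref{tangent} and \ref{cotangent}, the space $V^i_{r-1}(X)$ interpolates unless $i=r=1$. In that case $z$ is $1$ or $3$ and the space has dimension $6$, so Proposition \ref{surface} alone shows that evaluation is surjective for $z=1$ and injective for $z=3$. Hence both evaluation maps of Lemma \ref{koszul} have maximal rank. By (\ref{dims}), $\dim V^1_{r-1}(X)-3z=\nu$ and $\dim V^2_{r-1}(X)-3z=\mu$. Therefore
$$b_{2,r-1}=\nu_+,\quad b_{1,r}=\nu_-,\quad b_{3,r-1}=\mu_+,\quad b_{2,r}=\mu_-,\quad b_{3,r}=s.$$
The ideal $I_Z$ agrees with $(f)$ in degrees less than $r$. So its minimal generators of degree at most $r$ are $h(r)-z=y(r)-s$ forms of degree $r$, together with $f$ if $d\leq r$. All other Betti numbers of $I_Z$ vanish, by Lemma \ref{koszul} and because $R_Z$ is Cohen--Macaulay. Finally, $\operatorname{reg}(I_X)=d$ and $h(t)=P_X(t)$ for $t\geq d$, so the conjecture is the case $r\geq d+1$.
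\end{proof}

We turn to the propositions. For the first one we need two lemmas, beginning with the analogous problem on a plane curve.

\begin{lema}\label{plane}
Let $j\geq0$ and $m_j=y(j)+\lfloor\delta(j)/2\rfloor$.
\begin{enumerate}
\item[(i)] If $Q$ is a line bundle quotient of $F$ on a dense open set $Y^\circ\subset Y$, then $H^0(H,F(j))\ra H^0(Y^\circ,Q(j))$ has rank at least $y(j)+\delta(j)/2$.
\item[(ii)] Evaluation of $H^0(H,F(j))$ at $m_j$ general points of $Y$ is surjective.
\end{enumerate}
\end{lema}

\begin{proof}
Apply Lemma \ref{hyper} to the integral curve $Y\subset H$. For a general line $L\subset H$, the subbundle $T_L(-1)\cong\OO_L(1)$ of $F|_L$ maps isomorphically to $Q$ at each of the $d$ points of $Y\cap L$. For $a\geq0$, every section of $\OO_L(a+1)\subset F(a)|_L$ lifts to $H$, because $H^1(F(a-1))=0$. So $q'_a\geq\min\{a+2,d\}=\delta(a+1)$, and
$$q_j\geq\delta(1)+\dots+\delta(j+1)=y(j)+\delta(j+1)-1.$$
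This gives (i), since $\delta(j+1)\geq\max\{2,\delta(j)\}$. The image of $H^0(H,F(j))$ on $Y$ has dimension $2y(j)+\delta(j)$. By (i) and Lemma \ref{station} it interpolates, which gives (ii).
\end{proof}

Let $\Sigma\subset H$ be a reduced curve or a finite set. We denote by
\begin{itemize}
\item $\alpha_j$ the value at $j$ of the Hilbert function of $\Sigma$;
\item $\beta_j$ the rank of $H^0(H,F(j))\ra H^0(\Sigma,F(j)|_\Sigma)$;
\item $u_j$ the least rank of $H^0(H,F(j))\ra H^0(\Sigma^\circ,M(j))$, where $\Sigma^\circ\subset\Sigma$ is any dense open set and $M$ is any line bundle quotient of $F|_{\Sigma^\circ}$.
\end{itemize}
For fixed $t\geq0$ we put
$$A=\sum_{j=0}^t\alpha_{j+1},\qquad B=\sum_{j=0}^t\beta_j,\qquad U=\sum_{j=0}^tu_j.$$

\begin{lema}\label{criterion}
Let $S\subset\PP^3$ be an integral curve or surface, let $t\geq0$, and put $n_i=\dim V^i_t(S)$. Assume that, for a general plane section $\Sigma=S\cap H$, the four numbers
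$$3A-n_1,\qquad 3(A+U)-2n_1,\qquad 3U-n_2,\qquad 3B-2n_2$$
are all at least $-3$. Then each of $V^1_t(S)$ and $V^2_t(S)$ interpolates or has rank sequence $(3,\dots,3,2,1)$.
\end{lema}

\begin{proof}
A quotient of the generic fibre of $E_i|_S$, of dimension $\rho\in\{1,2\}$, extends to a quotient bundle $Q$ on a dense open subset of $S$. Choose $H$ and $\Sigma^\circ$ as in Lemma \ref{hyper}. For $j\geq0$ we have $H^1(E_i(j-1))=0$, so $q'_j$ is the rank of $H^0(H,E_i(j)|_H)\ra H^0(\Sigma^\circ,Q(j))$.

For $i=1$ we use the sequence
$$0\ra\OO_H(1)\ra E_1|_H\ra F\ra0,$$
all of whose twists are exact on global sections. On $\Sigma^\circ$, the bundle $\OO_H(1)$ is a subbundle of $Q$. If $\rho=1$, this gives $q'_j\geq\alpha_{j+1}$. If $\rho=2$, then $Q/\OO_H(1)$ is a line bundle quotient of $F|_{\Sigma^\circ}$, so $q'_j\geq\alpha_{j+1}+u_j$.

For $i=2$, the subbundle $F\subset E_2|_H$ maps onto $Q$ on $\Sigma^\circ$. So $q'_j\geq u_j$ if $\rho=1$, and $q'_j\geq\beta_j$ if $\rho=2$.

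In these four cases $q_t$ is at least $A$, $A+U$, $U$ and $B$ respectively, and Lemma \ref{station} applies.
\end{proof}

In the next two proofs of propositions we abbreviate $h=h(t)$, $y=y(t)$, $\delta=\delta(t)$ and $\delta'=\delta(t+1)$. Note that $\delta'\geq\delta$ and $h(t+1)=h+y+\delta'$.

\begin{proof}[Proof of Proposition \ref{surface}]
Here $\Sigma=Y$, so $\alpha_j=y(j)$ and $\beta_j=2y(j)+\delta(j)$. By Lemma \ref{plane}(i), $u_j\geq y(j)+\delta(j)/2$. Hence
$$A=h+y+\delta'-1,\qquad B=2h+y,\qquad U\geq h+y/2.$$
By (\ref{dims}), the four numbers of Lemma \ref{criterion} are at least
$$y+3\delta'-\delta-3,\qquad y/2+3\delta'-2\delta-3,\qquad y/2,\qquad y,$$
and none of these is less than $-3$.
\end{proof}

For Proposition \ref{curve} we have to bound $u_j$ on a finite set, where the quotient may be chosen arbitrarily at each point. The next lemma makes this possible.

\begin{lema}\label{subset}
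Let $g$ be a general form of degree $t\geq2$. For a general plane $H$ and every $j$ with $0\leq j<t$, the set $\Gamma=Y\cap\{g=0\}$ contains $m_j$ points at which evaluation of $H^0(H,F(j))$ is surjective.
\end{lema}

\begin{proof}
The pairs $(H,g)$ with this property form a constructible set. So it suffices to fix a general $H$ and prove the property for general $g$. Put $m=y(t)-1$. For $j<t$ we have
$$m-y(j)\geq\delta(t)-1\geq\lfloor\delta(j)/2\rfloor,$$
so $m\geq m_j$. Consider the $m$-tuples of distinct points of $Y$ which impose independent conditions on forms of degree $t$, and whose first $m_j$ points satisfy the conclusion of Lemma \ref{plane}(ii) for every $j<t$. They form a dense open subset of $Y^m$. Up to a scalar, a unique nonzero element of $(R_Y)_t$ vanishes on such a tuple. We obtain a morphism to the projective space of $(R_Y)_t$, which has dimension $m$. Its fibres are finite, since a nonzero element of $(R_Y)_t$ has finitely many zeros on $Y$. Hence it is dominant, as required.
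\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
The curve $C$ is integral, and its general plane section $\Sigma=\Gamma$ is a reduced complete intersection of type $(d,t)$ in $H$. The restriction $V^i_t(X)\ra V^i_t(C)$ is surjective and kills $gV^i_0(X)$. So by (\ref{dims}),
$$n_1\leq3h+2y+\delta-6,\qquad n_2\leq3h+y-4.$$
We now estimate $A$, $B$ and $U$. From $\alpha_j=y(j)-y(j-t)$ we get
$$A=h(t+1)-1-y(0)-y(1)=h+y+\delta'-5.$$

The sections of $F(j)|_Y$ vanishing on $\Gamma$ are those of $gH^0(Y,F(j-t)|_Y)$. The sequence $0\ra F(-d)\ra F\ra F|_Y\ra0$ shows that this space is zero for $j<t$ and has dimension at most $4$ for $j=t$. Hence
$$B\geq2h+y-4.$$

To bound $U$, let $M$ be a line bundle quotient of $F|_\Gamma$.
\begin{itemize}
\item At each $p\in\Gamma$, the map $H^0(H,F)\ra M_p$ is a nonzero linear form on $H$ vanishing at $p$. These forms are not all proportional, because $d,t\geq2$ and so $\Gamma$ is not collinear. Hence $u_0\geq2$.
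\item For $0<j<t$, Lemma \ref{subset} gives $u_j\geq m_j$.
\item A general section of $F$ has nonzero image in every $M_p$. Multiplying it by the forms of degree $t$ gives $u_t\geq\alpha_t=y-1$.
\end{itemize}
Thus $U\geq h+\sum_{j=1}^{t-1}\lfloor\delta(j)/2\rfloor$. Since $y=3+\sum_{j=1}^{t-1}\delta(j+1)$, we obtain
$$3U\geq3h+y-3+\sum_{j=1}^{t-1}\Bigl(3\lfloor\delta(j)/2\rfloor-\delta(j+1)\Bigr).$$
The sum is not empty. If $d=2$ all its terms are $1$, and if $d=3$ they are all $0$. If $d\geq4$ they are nonnegative, except that the term $j=2$, when present, is $-1$. So in all cases
$$3U\geq3h+y-d_0,\qquad\text{where } d_0=\min\{d,4\}.$$

As $t\geq2$, we have $y\geq5$ and $\delta'\geq d_0\geq2$. Therefore
\begin{align*}
3A-n_1&\geq y+3\delta'-\delta-9\geq0,\\
3(A+U)-2n_1&\geq3\delta'-2\delta-d_0-3\geq-3,\\
3U-n_2&\geq4-d_0\geq0,\\
3B-2n_2&\geq y-4\geq0,
\end{align*}
and we conclude by Lemma \ref{criterion}.
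\end{proof}

In the two remaining proofs, $g$ and $C$ are as in Proposition \ref{curve} whenever $t\geq2$, and we use the notation of Lemma \ref{horace}.

\begin{proof}[Proof of Proposition \ref{tangent}]
Put $V=V^2_t(X)$. For $t=0$ the dimension of $V$ is $4$, which is not a multiple of three. For $t=1$, $V$ is the $15$-dimensional space of endomorphisms of $k^4$ modulo scalars, and a section vanishes at $p$ when $p$ is an eigenvector. Five general points of $X$ are in linearly general position, so only the scalars have all five as eigenvectors. Thus $V$ is not defective.

Let $t\geq2$ and suppose that $V$ is defective, of dimension $3m$. Since $H^1(E_2(-d))=0$, we have $V'=H^0(X,E_2|_X)=k^4$. So $V''=V^2_t(C)$ has dimension $3(m-2)+2$, and by Proposition \ref{curve} its rank sequence is $(3,\dots,3,2)$. Let $Z$ consist of $m-2$ general points of $C$, and put $W=V_Z$. Then $W$ is defective, $W'=k^4$, and $W''$ has dimension two and rank two.

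Apply Lemma \ref{horace} at a general point of $C$. We get $\widetilde W''=0$, and $\widetilde W'$ is a three-dimensional subspace of $k^4$. So $\widetilde W=g\widetilde W'$ is defective. But $X$ is not a plane, so there is a point $\xi\in X\setminus C$ with $\xi\notin\widetilde W'$. No nonzero section in $g\widetilde W'$ vanishes at $\xi$, a contradiction.
\end{proof}

The cotangent bundle takes more work, because the residual space $V^1_0(X)$ is itself defective.

\begin{proof}[Proof of Proposition \ref{cotangent}]
Put $V=V^1_t(X)$. For $t=1$ its dimension is $20$, which is not a multiple of three. So let $t\geq2$, and suppose that $V$ is defective, of dimension $3m$.

By the Euler sequence, a section $w$ of $E_1(j)|_X$ is a quadruple $(w_0,\dots,w_3)$ of elements of $(R_X)_{j+1}$ with $\sum x_aw_a=0$. For $\xi\in X$ and $v\in k^4$ we write $w(\xi,v)=\sum w_a(\xi)v_a$. In particular, $H^0(X,E_1|_X)$ is the space of bilinear forms $\varphi$ on $k^4$ such that the quadratic form $\varphi(x,x)$ vanishes on $X$. If $d\geq3$, this is the six-dimensional space $\Lambda$ of alternating forms, and so $V'=\Lambda$. If $d=2$, it has dimension seven. It is again equal to $V'$, because $H^1(E_1(t-2))=0$ and hence $V=H^0(X,E_1(t)|_X)$.

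Thus $V''=V^1_t(C)$ has dimension $3(m-3)+2$ if $d=2$, and $3(m-3)+3$ if $d\geq3$. By Proposition \ref{curve}, the first $m-3$ terms of its rank sequence are equal to $3$. Let $Z$ consist of $m-3$ general points of $C$, and put $W=V_Z$. Then $W$ is defective of dimension nine, and $W'=V'$. The rank sequence of $W''$ is $(2)$ if $d=2$, and it is $(2,1)$ or $(3)$ if $d\geq3$. We reach a contradiction in each case.

\medskip
\noindent\underline{Case 1:} $d=2$.

For general $p\in C$, the plane $W''(p)$ consists of the linear forms vanishing at $p$ and at some other point $o\in\PP^3$. By Lemma \ref{horace}, the six-dimensional space
$$g\cdot\{\varphi\in V':\varphi(p,o)=0\}$$
is defective. Choose $\xi,\eta\in X\setminus C$ such that $p,o,\xi,\eta$ is a basis of $k^4$ and the line $\xi\eta$ is not contained in $X$. Suppose that an element $g\varphi$ of this space vanishes at $\xi$ and $\eta$, so that $\varphi(\xi,\cdot)=\varphi(\eta,\cdot)=0$. The form $\varphi(x,x)$ is a multiple of $f$ and vanishes on the line $\xi\eta$. Hence it is zero and $\varphi$ is alternating. Now $\varphi(p,o)=0$ forces $\varphi=0$, which contradicts defectivity.

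\medskip
\noindent\underline{Case 2:} $d\geq3$ and $W''$ has rank sequence $(2,1)$.

Take $p$ and $o$ as in Case 1. Lemma \ref{horace} gives a defective space $\widetilde W$ with
$$\widetilde W'=\{\varphi\in\Lambda:\varphi(p,o)=0\},\qquad\dim\widetilde W''=1.$$
Let $p'$ be a general point of $C$. Then $\widetilde W''(p')$ is spanned by a nonzero linear form $\ell$. The vectors $p,o,p'$ are independent, so $\widetilde W'(p')$ is the whole fibre. A second application of Lemma \ref{horace} shows that the three-dimensional space
$$g\cdot\{\varphi\in\Lambda:\varphi(p,o)=0,\ \varphi(p',\cdot)\in k\ell\}$$
is defective. Choose $\xi\in X\setminus C$ such that $\ell(\xi)\neq0$ and $p,o,p',\xi$ is a basis of $k^4$. If an element $g\varphi$ of this space vanishes at $\xi$, then $\varphi(p',\xi)=0$, and hence $\varphi(p',\cdot)=0$. Together with $\varphi(\xi,\cdot)=0$ and $\varphi(p,o)=0$, this gives $\varphi=0$. Again defectivity is contradicted.

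\medskip
\noindent\underline{Case 3:} $d\geq3$ and $W''$ has rank sequence $(3)$.

Choose a general plane $H$, and coordinates in which $H=\{x_0=0\}$. Let $\widehat H\subset k^4$ be the corresponding subspace. The curve $Y=X\cap H$ is integral, different from $C$ and disjoint from $Z$. It contains a point $p\in C$ at which $W(p)$ is the whole fibre. Then $W_p=g\Lambda$, since both spaces have dimension six. Fix $w\in W$ with $w(p,\cdot)=x_0$. For $\xi,\eta\in Y\setminus C$, define a linear functional on $W$ by
$$\lambda_{\xi,\eta}(\omega)=\frac{\omega(\xi,\eta)}{g(\xi)}+\frac{\omega(\eta,\xi)}{g(\eta)}.$$
It vanishes on $g\Lambda$.

\smallskip
\emph{Claim:} $\lambda_{\xi,\eta}(w)\neq0$ for general $\xi,\eta\in Y$.

\emph{Proof of Claim:} Otherwise $\lambda_{\xi,\eta}(w)=0$ for all $\xi,\eta\in Y\setminus C$. Take $\eta_1,\eta_2,\eta_3\in Y\setminus C$ forming a basis of $\widehat H$, and define a bilinear form $\varphi$ on $\widehat H$ by $\varphi(v,\eta_a)=-w(\eta_a,v)/g(\eta_a)$. Then
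$$w(\xi,v)=g(\xi)\varphi(\xi,v)\qquad\text{for all }\xi\in Y\setminus C,\ v\in\widehat H.$$
As $w(\xi,\xi)=0$, the quadratic form $\varphi(x,x)$ vanishes on $Y$. Since $d\geq3$, it is zero, so $\varphi$ is alternating. Extend $\varphi$ to an element of $\Lambda$ and put $\overline w=w-g\varphi\in W$. The components $\overline w_1,\overline w_2,\overline w_3$ vanish on $Y$. Hence there are $g_1,g_2,g_3\in(R_X)_t$ with
$$\overline w_a=x_0g_a\quad(a=1,2,3),\qquad\overline w_0=-(x_1g_1+x_2g_2+x_3g_3).$$
The section $\overline w$ vanishes on $Z$, and $Z\cap H=\emptyset$, so every $g_a$ vanishes on $Z$. By (\ref{dims}), the number of points of $Z$ is
$$m-3=h(t)+\frac{2y(t)+\delta(t)}{3}-3\geq h(t)-1=\dim(R_C)_t.$$
These points are general on $C$, so every form of degree $t$ vanishing on $Z$ vanishes on $C$. It follows that $\overline w$, and hence $w$, vanishes on $C$. This contradicts $w(p,\cdot)=x_0$ and proves the claim.

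\smallskip
Now fix $\xi,\eta\in Y\setminus C$ such that $p,\xi,\eta$ is a basis of $\widehat H$ and $\lambda=\lambda_{\xi,\eta}$ does not vanish on $w$. Consider the evaluation map
$$W\lra E_1(t)_\xi\oplus E_1(t)_\eta,$$
through which $\lambda$ factors. Its kernel on $g\Lambda$ is spanned by $g\varphi_0$, where $\varphi_0$ is an alternating form with radical $\langle\xi,\eta\rangle$. So the image of $g\Lambda$ has dimension five, and it is the hyperplane defined by $\lambda$. This has two consequences. First, the evaluation map is surjective, because $\lambda(w)\neq0$. Thus its kernel $W_{\xi,\eta}$ has dimension three. Second,
$$\ker\lambda=W_{\xi,\eta}+g\Lambda.$$
Since $W_p=g\Lambda$, the space $W_{\xi,\eta}(p)=(\ker\lambda)(p)$ is a plane which does not contain $w(p,\cdot)=x_0$. Choose $\omega_1,\omega_2\in W_{\xi,\eta}$ whose values at $p$ span this plane.

The linear form $\varphi_0(p,\cdot)$ is nonzero and vanishes at $p$, $\xi$ and $\eta$, so it is a nonzero multiple of $x_0$. Therefore $\varphi_0,\omega_1,\omega_2$ have independent values at $p$, and hence also at a general point $\zeta\in X$. As $g(\zeta)\neq0$, the three sections $g\varphi_0,\omega_1,\omega_2$ of $W_{\xi,\eta}$ have independent values at $\zeta$. So no nonzero section of $W$ vanishes at $\xi$, $\eta$ and $\zeta$. This contradicts the defectivity of $W$ and completes the proof.
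\end{proof}

\end{document}
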